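\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\prf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Class Numbers of Quartic Orders by Mixing}
\author{Claude}
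\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\CO$ be an order in a number field $F$. The \emph{multiplier ring} of a full lattice $L\subset F$ is $\{a\in F:aL\subset L\}$. The \emph{class number} $h(\CO)$ is the number of full lattices with multiplier ring $\CO$, counted up to multiplication by $F^\times$ (\cite{BS}, Chapter 2). For maximal orders and for quadratic orders this is the order of the usual class group. We write $R(\CO)$ for the regulator.

If real quadratic orders are arranged by discriminant, then the product $h(\CO)R(\CO)$ has an asymptotic mean, predicted by Gauss and established by Siegel (\cite{Siegel}). Sarnak (\cite{Sarnak}) arranged them by regulator instead and obtained, with both invariants taken in the narrow sense,
$$
\sum_{R(\CO)\le x}h(\CO)\sim\frac{e^{2x}}{2x}.
$$
Two further families of fields have unit rank one. Complex cubic fields were treated by Deitmar (\cite{Deitmar}) under conditions at a finite set of primes, and by Deitmar and Hoffmann (\cite{DH}) without such conditions. Totally complex quartic fields were treated by Deitmar and Pavey (\cite{DP}, see also \cite{Pavey}). The purpose of this paper is to give a short proof of their result.

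Fix a non-empty finite set $S$ of primes whose cardinality is even. Write $C(S)$ for the set of totally complex quartic fields having only one prime above each $p\in S$, and $C^c(S)$ for those among them which contain no real quadratic field. Let $O(S)$ and $O^c(S)$ be the corresponding sets of isomorphism classes of orders that are maximal at every $p\in S$. For such an order $\CO\subset F$ put $\la_S(\CO)=\prod_{p\in S}f_p$, where $f_p$ is the inertia degree of $p$ in $F$. The regulator is $R(\CO)=2\bigl|\log|\ep|\bigr|$, with $\ep$ a fundamental unit of $\CO$ in any complex embedding.

\begin{theorem}\label{main}\textnormal{(Main Theorem)}
As $x\to\infty$,
$$
\pi_S(x):=\sum_{\substack{\CO\in O^c(S)\\ R(\CO)\le x}}\la_S(\CO)h(\CO)\ \sim\ \frac{e^{4x}}{8x}.
$$
\end{theorem}

This is Theorem 0.2 of \cite{DP}, with one necessary correction to a definition. The class number is defined there by counting all $\CO$-stable lattices, including those whose multiplier ring is larger than $\CO$. It enters the proof only through the assertion that a certain number of embeddings equals $\la_S(\CO)h(\CO)$. That assertion is true for the class number defined above (Proposition \ref{embed}), and so it determines which class number is meant. If all $\CO$-stable lattices are counted, the asymptotic formula is false, as we prove in Proposition \ref{allmodules}. The discrepancy comes from Lemma 1.11 of \cite{DP}, which holds only at primes where $\CO$ is maximal.

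Our argument also describes the arguments of the units. Let $Q=(0,\pi)^2$, equipped with the probability measure
$$
d\omega=\frac4{\pi^2}\sin^2\theta\,\sin^2\phi\;d\theta\,d\phi .
$$
A fundamental unit of $\CO\in O^c(S)$ has conjugates $e^{R(\CO)/2\pm i\theta}$ and $e^{-R(\CO)/2\pm i\phi}$ for a unique $(\theta,\phi)\in Q$. Given a function $\Phi$ on $Q$, let $\Phi(\CO)$ be the mean of $\Phi(\theta,\phi)$ over all fundamental units of $\CO$.

\begin{theorem}\label{angles}
If $\Phi$ is bounded and continuous, then as $x\to\infty$,
$$
\sum_{\substack{\CO\in O^c(S)\\ R(\CO)\le x}}\Phi(\CO)\la_S(\CO)h(\CO)=\left(\int_Q\Phi\,d\omega+o(1)\right)\frac{e^{4x}}{8x}.
$$
\end{theorem}

The function $\Phi=|1-e^{i\theta}|^2|1-e^{i\phi}|^2$ has integral $4$, and $\Phi(\CO)$ is then the weight $\nu(\CO)$ of \cite{DP}. Thus Theorem 0.3 of that paper is a special case.

The only earlier proof of the Main Theorem known to us rests on the prime geodesic theorem of \cite{PGT}. That paper uses Euler--Poincar\'e functions, higher Euler characteristics, the unitary dual of $\SL_4(\R)$, generalised Selberg and Ruelle zeta functions and a Tauberian theorem. We use none of these, and no result of \cite{DP} or \cite{PGT}. Our tools are the classical arithmetic of division algebras, the integration formulae of Weyl and Cartan, and the Howe--Moore theorem in its qualitative form.

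Section 1 expresses $\la_S(\CO)h(\CO)$ as a number of embeddings into a division algebra, by a direct bijection between lattices. Section 2 counts conjugacy classes in the unit group of a maximal order. Two observations keep this short. First, every eigenvalue of the matrices $g$ in question is read off from the dominant eigenvalues of $g$ and $g^{-1}$, so the closing lemma reduces to the continuity of simple eigenvalues. Second, this continuity is not uniform as $\theta$ or $\phi$ approaches $0$ or $\pi$, but there the orbital integrals of a ball are large, so a crude bound for lattice points shows that such classes are rare. Section 3 translates the count into a statement about orders.

The division algebra is the one chosen in \cite{DP}, following \cite{Deitmar}. We also take from \cite{DP} the idea that subfields and automorphisms force linear relations between $\theta$ and $\phi$. Counting embeddings through lattices goes back to Latimer and MacDuffee (\cite{LM}) and to Eichler. Counting closed orbits by mixing and a closing lemma is the method of Margulis (\cite{Margulis}), and our averaging step is the one used for lattice points in \cite{DRS} and \cite{EM}. The closest applications of this method that we know are those of Margulis, Mohammadi and Oh (\cite{MMO}) to holonomies in rank one, and of Dang and Li (\cite{DL}) to split tori in higher rank. Neither covers our elements, whose translation direction lies in a wall of the Weyl chamber. Like \cite{DP}, we obtain no error term for $\pi_S(x)$.

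\section{Orders in a Division Algebra}

\subsection{The algebra and its maximal order}

All lattices are understood to be full, and a subscript $p$ denotes $p$-adic completion. The reduced norm of a central simple algebra is written $\det$. We need the following classical facts.

\begin{proposition}\label{classical}
(a) There is a central division algebra $D$ of degree four over $\Q$ such that $D_p$ is a division algebra for $p\in S$, while $D_p\cong\Mat_4(\Q_p)$ for $p\notin S$ and $D\otimes\R\cong\Mat_4(\R)$. A quartic field $F$ embeds into $D$ if and only if $F_p$ is a field for all $p\in S$.

Fix a maximal order $\La\subset D$ and an identification $D\otimes\R=\Mat_4(\R)$.

(b) If $p\notin S$, then $\La_p\cong\Mat_4(\Z_p)$. If $p\in S$, then $\ord(d)=v_p(\det d)$ is a valuation of $D_p$ with value group $\Z$ and valuation ring $\La_p$, and $\La_p$ contains every element of $D_p$ integral over $\Z_p$.

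(c) Every right $\La$-lattice in $D$ has the form $d\La$ with $d\in D^\times$. The group $\La^\times$ contains an element of determinant $-1$.

(d) The group $\La^\times$ is discrete and cocompact in
$$
G=\{g\in\Mat_4(\R):\det g=\pm1\}.
$$
\end{proposition}

\prf
For (a), prescribe the local invariant $1/4$ at half of the primes of $S$, the invariant $-1/4$ at the other half, and $0$ at all other places (\cite{Pierce}, Theorem 18.5). The embedding criterion is \cite{Pierce}, Corollary 13.3 together with \cite{Reiner}, Theorem 32.15. For (b) see \cite{Reiner}, \S\S11--14 and 17. Part (d) is Hey's theorem, see \cite{Kleinert}.

The first claim of (c) is Eichler's theorem (\cite{Reiner}, Theorem 34.9). The reduced norms $D^\times\to\Q^\times$ and $D_p^\times\to\Q_p^\times$ are onto (\cite{Reiner}, Theorems 33.15 and 33.4). Using (b), we can therefore choose $d\in D$ and $k_p\in\La_p^\times$, for all $p$, each of determinant $-1$. By strong approximation (\cite{Kneser}), the norm one group of $D$ is dense in its finite adelic points. If $d'$ in this group is close enough to $(d^{-1}k_p)_p$, then $dd'$ lies in every $\La_p^\times$, hence in $\La^\times$, and has determinant $-1$.
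\qed

\subsection{Embeddings and lattices}

For $\CO\in O(S)$ with fraction field $F$, let $\Sigma(\CO)$ be the set of embeddings $\sigma:F\to D$ with $\sigma^{-1}(\La)=\CO$. The group $\La^\times$ acts on it by conjugation.

\begin{proposition}\label{embed}
The group $\La^\times$ has exactly $\la_S(\CO)h(\CO)$ orbits on $\Sigma(\CO)$.
\end{proposition}

\prf
Regard $F$ as a subfield of $D$. Let $\mathcal L$ be the set of lattices in $F$ with multiplier ring $\CO$, and $\mathcal I$ the set of right $\La$-lattices $I\subset D$ whose multiplier ring $\{a\in F:aI\subset I\}$ is $\CO$. By the Skolem--Noether theorem every embedding $F\to D$ has the form $a\mapsto d^{-1}ad$. The coset $F^\times d$ is unique, since $F$ is its own centraliser. The embedding belongs to $\Sigma(\CO)$ exactly when $d\La\in\mathcal I$. So by Proposition \ref{classical}(c) the orbits correspond to the elements of $F^\times\bs\mathcal I$. It suffices to find a bijection
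\begin{equation}\label{bij}
\mathcal I\ \longrightarrow\ \mathcal L\times\prod_{p\in S}\{0,\dots,f_p-1\}
\end{equation}
commuting with $F^\times$, which acts trivially on the finite factors. We construct it one prime at a time.

Let $p\notin S$ and identify $\La_p$ with $\Mat_4(\Z_p)$. A right $\La_p$-lattice in $D_p$ consists of all matrices whose columns lie in some lattice of $\Q_p^4$. Now $\Q_p^4$ is a faithful module over $F_p$, which is a product of fields of total dimension four, so $\Q_p^4\cong F_p$ as a module. We obtain a bijection between right $\La_p$-lattices in $D_p$ and lattices in $F_p$ which commutes with $F_p^\times$ and preserves multiplier rings. For almost all $p$ the ring $F_p\cap\La_p$ equals $\CO_p$ and is a product of discrete valuation rings. Then $\Z_p^4$ is free over $\CO_p$, and we choose the isomorphism so that $\La_p$ corresponds to $\CO_p$.

Let $p\in S$. The right $\La_p$-lattices are the sets $I_k=\{d:\ord(d)\ge k\}$ with $k\in\Z$. Each has as its multiplier ring the maximal order $\CO_p$ of $F_p$. A uniformiser $\varpi$ of $F_p$ satisfies $\ord(\varpi)=v_p(N_{F_p/\Q_p}\varpi)=f_p$. Hence
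$$
I_{nf_p+j}\mapsto(\varpi^n\CO_p,\,j),\qquad n\in\Z,\quad 0\le j<f_p,
$$
is a bijection onto $f_p$ copies of the set of lattices with multiplier ring $\CO_p$, and it commutes with $F_p^\times$.

Lattices in a rational vector space correspond to families of local lattices which agree with a fixed lattice at almost all primes. Multiplier rings and stability under $\La$ are determined locally. So the local bijections combine to give (\ref{bij}).
\qed

\section{Counting Conjugacy Classes}

In this section $\Ga$ is any discrete cocompact subgroup of $G$ containing an element of determinant $-1$. The Haar measure of $G$ is scaled so that $X=\Ga\bs G$ has volume one. Implied constants may depend on $\Ga$.

\subsection{Integration formulae and mixing}

Let $k_\theta\in\SO(2)$ be the rotation through $\theta$, and let $H$ be the group of matrices
$$
c(t,\theta,\phi)=\begin{pmatrix}e^{t/2}k_\theta&\\&e^{-t/2}k_\phi\end{pmatrix},
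$$
with Haar measure $dc=dt\,d\theta\,d\phi/4\pi^2$. Let $H^+$ be the subset where $t>0$ and $(\theta,\phi)\in Q$. An element $c\in H^+$ has the four distinct eigenvalues $e^{t/2\pm i\theta}$, $e^{-t/2\pm i\phi}$. Its centraliser in $G$ is $H$, its conjugacy class consists of all elements with these eigenvalues, and this class meets $H^+$ only in $c$.

Let $\CE$ be the set of $\Ga$-conjugacy classes $[\ga]$ such that $\ga$ is conjugate in $G$ to an element $c_\ga=c(t_\ga,\theta_\ga,\phi_\ga)$ of $H^+$. Conjugation carries the measure of $H$ to the centraliser $G_\ga$. We call
$$
v_\ga=\vol(\Ga_\ga\bs G_\ga),\qquad\text{where }\Ga_\ga=\Ga\cap G_\ga,
$$
the \emph{weight} of the class.

For a Borel function $f\ge0$ on $G$ and $c\in H^+$ put $J_f(c)=\int_{G/H}f(ucu^{-1})\,du$. Sorting the elements of $\Ga$ into conjugacy classes and unfolding gives
\begin{equation}\label{unfold}
\sum_{[\ga]\in\CE}v_\ga J_f(c_\ga)\ \le\ \int_X\sum_{\ga\in\Ga}f(y^{-1}\ga y)\,dy.
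\end{equation}
If $f$ vanishes outside the conjugates of $H^+$, then equality holds. In that case Weyl's integration formula (\cite{Knapp}, Chapter V), which is the change of variables for the injective map $(uH,c)\mapsto ucu^{-1}$, states that
\begin{equation}\label{weyl}
\int_Gf(g)\,dg=\int_{H^+}J_f(c)\Delta(c)\,dc.
\end{equation}
Here $\Delta(c)=\prod_{i\ne j}|1-z_i/z_j|$, where $z_1,\dots,z_4$ are the eigenvalues of $c$. Explicitly,
\begin{equation}\label{delta}
\Delta(c)\,dc=\bigl|1-e^{-t+i(\theta+\phi)}\bigr|^4\,\bigl|1-e^{-t+i(\theta-\phi)}\bigr|^4\,e^{4t}\,dt\,d\omega .
\end{equation}

The Howe--Moore theorem (\cite{HM}) says that the matrix coefficients of a unitary representation of $\SL_4(\R)$ without non-zero invariant vectors vanish at infinity. Our assumption on $\Ga$ makes $\SL_4(\R)$ transitive on $X$, so the invariant vectors in $L^2(X)$ are the constants. Thus for real $\chi\in L^2(X)$ with integral one,
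\begin{equation}\label{mixing}
\int_X\chi(z)\chi(zg)\,dz\ \to\ 1\qquad\text{as }g\to\infty\text{ in }\SL_4(\R).
\end{equation}

\subsection{Upper bounds}

For $T\ge0$ let
$$
B_T=\{g\in G:\|g\|\le e^{T/2},\ \|g^{-1}\|\le e^{T/2}\},
$$
where $\|\cdot\|$ is the Euclidean operator norm. These sets are compact and closed under inversion, they satisfy $B_TB_{T'}\subset B_{T+T'}$, and every compact set lies in one of them.

\begin{lemma}\label{crude}
The number of $\ga\in\Ga$ with $y^{-1}\ga y\in B_T$ is $O(e^{4T})$, uniformly in $y\in G$ and $T\ge0$.
\end{lemma}

\prf
Let $s_1\ge\dots\ge s_4$ be the singular values of $g\in G$, and put $r_k=s_1\cdots s_k$. By Cartan's integration formula (\cite{Knapp}, Chapter V), the radial part of Haar measure is a constant times $\prod_{i<j}(s_i/s_j-s_j/s_i)\prod_{k=1}^3dr_k/r_k$. The first product is at most $\prod_{i<j}s_i/s_j=(r_1r_2r_3)^2$. On $B_T$ we have $r_1\le e^{T/2}$, $r_2\le e^T$ and $r_3=s_4^{-1}\le e^{T/2}$. Integrating gives $\vol(B_T)=O(e^{4T})$.

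The number to be estimated depends only on $\Ga y$, so we may take $y$ in a fixed set $B_r$. Choose a neighbourhood $V\subset B_1$ of the identity whose translates $\ga V$ are disjoint. For the elements being counted these translates lie in $B_{T+2r+1}$, and the claim follows.
\qed

The next lemma shows that classes with nearly real eigenvalues carry little weight. The case $N=0$ bounds the weight of all classes with $t_\ga\le T$.

\begin{lemma}\label{tight}
Uniformly in $T\ge0$ and integers $N\ge0$, the classes $[\ga]\in\CE$ with
$$
t_\ga\le T\qquad\text{and}\qquad\min(\sin\theta_\ga,\sin\phi_\ga)\le9^{-N}
$$
have total weight $O\bigl(e^{4T}/(N+1)\bigr)$.
\end{lemma}

\prf
Let $f$ be the indicator function of $B_{T+4}$. By (\ref{unfold}) and Lemma \ref{crude} it is enough to show that $J_f(c_\ga)\gg N+1$ for these classes. Let $A=\{c(t,0,0):t\in\R\}$, with measure $dt$. Since $H$ is the product of $A$ and a compact group of volume one, the integral defining $J_f$ may be taken over $G/A$.

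Suppose that $\sin\theta_\ga\le9^{-N}$, and put $m=\diag(3,\frac13,1,1)$. Conjugation by $m^j$ multiplies the off-diagonal entries of the block $k_{\theta_\ga}$ by $9^{j}$ and $9^{-j}$. For $0\le j\le N$ the resulting block and its inverse have entries of modulus at most one, hence norm at most $2$. So $m^jc_\ga m^{-j}\in B_{T+2}$, and
$$
f(uc_\ga u^{-1})=1\qquad\text{for all }u\in B_1m^jA,\quad 0\le j\le N.
$$
These $N+1$ sets have the same positive measure in $G/A$, because $G$ is unimodular and $m$ commutes with $A$. They are also disjoint. Indeed, if $m^ka\in B_2$ with $a\in A$, then comparing the first two diagonal entries gives $9^{|k|}\le e^2$, so $k=0$. This proves the lower bound. If instead $\sin\phi_\ga\le9^{-N}$, use $m=\diag(1,1,3,\frac13)$.
\qed

\subsection{The asymptotic formula}

Fix non-negative functions $\psi\in C_c(\R\times Q)$ and $\alpha\in C_c(G/H)$, the latter with integral one. For $T\geq0$ define $f_T$ on the conjugates of $H^+$ by
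$$
f_T\bigl(u\,c(t,\theta,\phi)\,u^{-1}\bigr)=\alpha(uH)\,\psi(t-T,\theta,\phi),
$$
and put $f_T=0$ elsewhere. Then
\begin{equation}\label{orbital}
J_{f_T}\bigl(c(t,\theta,\phi)\bigr)=\psi(t-T,\theta,\phi).
\end{equation}
Where $f_T$ is non-zero, $t-T$ is bounded and $u$ can be taken in a fixed compact set. As the norm of a matrix is at least its spectral radius, there is a constant $r$ such that for large $T$,
\begin{equation}\label{support}
\{g:f_T(g)\ne0\}\ \subset\ \SL_4(\R)\cap(B_{T+r}\smallsetminus B_{T-r}).
\end{equation}
The following statement serves as our closing lemma.

\begin{lemma}\label{closing}
For every $\eta>0$ there is an open neighbourhood $V\subset B_1$ of the identity such that, for all sufficiently large $T$,
$$
|f_T(a^{-1}gb)-f_T(g)|\le\eta\qquad\text{for all }g\in G\text{ and }a,b\in V.
$$
\end{lemma}

\prf
Otherwise there are $T_n\to\infty$, $a_n,b_n\to1$ and $g_n\in G$ such that the values of $f_{T_n}$ at $g_n$ and at $g_n'=a_n^{-1}g_nb_n$ differ by more than $\eta$. Exchanging the roles of $g_n$ and $g_n'$ where necessary, assume $f_{T_n}(g_n)\ne0$. After passing to a subsequence, $g_n=u_nc(t_n,\theta_n,\phi_n)u_n^{-1}$ with
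$$
u_n\to u\in G,\qquad(t_n-T_n,\theta_n,\phi_n)\to(s,\theta,\phi)\in\R\times Q.
$$
Since $t_n\to\infty$, it follows that
$$
e^{-t_n/2}g_n'\to u\begin{pmatrix}k_\theta&\\&0\end{pmatrix}u^{-1},\qquad
e^{-t_n/2}(g_n')^{-1}\to u\begin{pmatrix}0&\\&k_{-\phi}\end{pmatrix}u^{-1}.
$$
Let $e_1,\dots,e_4$ be the standard basis. The first limit has the simple eigenvalue $e^{i\theta}$, with eigenvector $u(e_1-ie_2)$. The second has the simple eigenvalue $e^{-i\phi}$, with eigenvector $u(e_3-ie_4)$. A simple eigenvalue and its eigenline vary continuously with the matrix. Hence $g_n'$ has eigenvalues
$$
e^{t_n/2+i\theta+o(1)}\qquad\text{and}\qquad e^{-t_n/2+i\phi+o(1)},
$$
with eigenvectors $u_n'(e_1-ie_2)$ and $u_n'(e_3-ie_4)$, for suitable real matrices $u_n'\to u$. Multiplying by scalars which tend to one, we arrange that $u_n'\in G$. As $|\det g_n'|=1$, this means that
$$
g_n'=u_n'\,c\bigl(t_n+o(1),\theta+o(1),\phi+o(1)\bigr)(u_n')^{-1}.
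$$
So $f_{T_n}(g_n)$ and $f_{T_n}(g_n')$ both tend to $\alpha(uH)\psi(s,\theta,\phi)$, a contradiction.
\qed

\begin{proposition}\label{smooth}
As $T\to\infty$,
$$
e^{-4T}\sum_{[\ga]\in\CE}v_\ga\,\psi(t_\ga-T,\theta_\ga,\phi_\ga)\ \to\ M:=\int_{\R\times Q}\psi(s,\theta,\phi)\,e^{4s}\,ds\,d\omega .
$$
\end{proposition}

\prf
Consider the kernel $K_T(y,z)=e^{-4T}\sum_{\ga\in\Ga}f_T(y^{-1}\ga z)$ on $X\times X$. By (\ref{orbital}) and the equality case of (\ref{unfold}), the left hand side is $\int_XK_T(y,y)\,dy$. The integrand is uniformly bounded by (\ref{support}) and Lemma \ref{crude}. So it suffices to show that $K_T(y,y)\to M$ for each $y\in G$.

Given $\eta>0$, take $V$ from Lemma \ref{closing} and let $T$ be large. For $a,b\in V$, only the $O(e^{4T})$ elements with $y^{-1}\ga y\in B_{T+r+2}$ contribute to $K_T(ya,yb)$. Therefore
$$
K_T(ya,yb)=K_T(y,y)+O(\eta),
$$
with an implied constant independent of $\eta$ and $T$. Let $\chi$ be the indicator function of the image of $yV$ in $X$, divided by the measure of this image. Averaging and unfolding, we get
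\begin{align*}
K_T(y,y)+O(\eta)&=\int_X\int_XK_T(z,z')\chi(z)\chi(z')\,dz'\,dz\\
&=e^{-4T}\int_Gf_T(g)\int_X\chi(z)\chi(zg)\,dz\,dg.
\end{align*}
By (\ref{mixing}) and (\ref{support}) the inner integral tends to one, uniformly on the set where $f_T\ne0$. By (\ref{weyl}), (\ref{delta}) and (\ref{orbital}) we have $e^{-4T}\int_Gf_T\to M$. Thus $\limsup_T|K_T(y,y)-M|=O(\eta)$, and $\eta$ was arbitrary.
\qed

\begin{theorem}\label{count}
Let $\Phi$ be a bounded Borel function on $Q$ which is continuous almost everywhere. Then, as $T\to\infty$,
$$
e^{-4T}\sum_{\substack{[\ga]\in\CE\\ t_\ga\le T}}v_\ga\,\Phi(\theta_\ga,\phi_\ga)\ \to\ \frac14\int_Q\Phi\,d\omega .
$$
\end{theorem}

\prf
Proposition \ref{smooth} says that a family of positive measures on $\R\times Q$ converges vaguely to $e^{4s}ds\,d\omega$. Its conclusion therefore extends to all bounded, compactly supported Borel functions $\psi$ which are continuous almost everywhere. Apply it to the function equal to $\Phi(\theta,\phi)$ on the set
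$$
-N\le s\le0,\qquad\min(\sin\theta,\sin\phi)\ge9^{-N},
$$
and to zero elsewhere. The classes left out have $t_\ga<T-N$ or $\min(\sin\theta_\ga,\sin\phi_\ga)<9^{-N}$. By Lemma \ref{tight} they contribute $O\bigl(e^{-4N}+1/(N+1)\bigr)$ to the left hand side. Let first $T$ and then $N$ tend to infinity, and use $\int_{-\infty}^0e^{4s}ds=1/4$.
\qed

\section{From Conjugacy Classes to Orders}

\subsection{Units and conjugacy classes}

From now on $\Ga=\La^\times$. The results of Section 2 apply by Proposition \ref{classical}(c) and (d). We write $\mu_\CO$ for the number of roots of unity in $\CO$. Note that if a unit of a totally complex quartic field has modulus one in some embedding, then it has modulus one in all of them, since its norm is one. By Kronecker's theorem it is then a root of unity.

Let $[\ga]\in\CE$. The subalgebra $F_\ga=\Q[\ga]$ of $D$ is a field with $F_\ga\otimes\R=\R[\ga]\cong\C\times\C$, so it is totally complex quartic. By Proposition \ref{classical}(a) and (b) it belongs to $C(S)$, and $\CO_\ga=F_\ga\cap\La$ belongs to $O(S)$. Since $F_\ga$ is its own centraliser in $D$, we have $\Ga_\ga=\CO_\ga^\times$. The coordinate $t$ on $G_\ga\cong H$ maps this group onto $R(\CO_\ga)\Z$, and the kernel consists of the roots of unity. Hence
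\begin{equation}\label{weight}
v_\ga=R(\CO_\ga)/\mu_{\CO_\ga}.
\end{equation}
Put $\kappa_\ga=|\Aut\CO_\ga|$ if $F_\ga\in C^c(S)$, and $\kappa_\ga=0$ otherwise. Then $0\le\kappa_\ga\le4$.

\begin{lemma}\label{fibre}
For $\CO\in O^c(S)$ and $x>0$,
$$
\sum_{\substack{[\ga]\in\CE,\ t_\ga\le x\\ \CO_\ga\cong\CO}}\kappa_\ga v_\ga=2\,\la_S(\CO)h(\CO)\,R(\CO)\left\lfloor\frac x{R(\CO)}\right\rfloor .
$$
\end{lemma}

\prf
Let $F$ be the fraction field of $\CO$, and let $U$ be the set of $\ep\in\CO^\times$ with $0<2\bigl|\log|\ep|\bigr|\le x$. It has $2\mu_\CO\lfloor x/R(\CO)\rfloor$ elements. A proper subfield of $F$ is $\Q$ or imaginary quadratic, and so has no unit of infinite order. Each $\ep\in U$ therefore generates $F$ and has four distinct non-real conjugates. For $\sigma\in\Sigma(\CO)$ these are the eigenvalues of $\ga=\sigma(\ep)$. So $[\ga]\in\CE$, with $t_\ga=2\bigl|\log|\ep|\bigr|$ and $\CO_\ga=\sigma(\CO)$.

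Conversely, let $[\ga]$ occur in the sum. The pairs $(\sigma,\ep)\in\Sigma(\CO)\times U$ with $\sigma(\ep)=\ga$ correspond to the $\kappa_\ga$ isomorphisms $\CO\to\CO_\ga$. Conjugation by $\Ga_\ga\subset F_\ga$ fixes each of them. Hence $[\ga]$ has exactly $\kappa_\ga$ preimages in $(\Ga\bs\Sigma(\CO))\times U$. Now apply Proposition \ref{embed} and (\ref{weight}).
\qed

\begin{lemma}\label{generic}
The classes $[\ga]\in\CE$ with $t_\ga\le x$ and $\kappa_\ga\ne1$ have total weight $o(e^{4x})$.
\end{lemma}

\prf
A quartic field with a quadratic subfield has a non-trivial automorphism. So if $\kappa_\ga\ne1$, then $F_\ga$ has an automorphism $\tau\ne1$. Embed $F_\ga$ into $\C$ by $\ga\mapsto e^{t_\ga/2+i\theta_\ga}$. Then $\tau(\ga)$ goes to one of the other three eigenvalues. Either the unit $\ga/\tau(\ga)$ goes to $e^{2i\theta_\ga}$, or the unit $\ga\,\tau(\ga)$ goes to $e^{i(\theta_\ga\pm\phi_\ga)}$. Having modulus one, this unit is a root of unity, and the order of a root of unity in a quartic field divides $120$. Thus one of $2\theta_\ga$, $\theta_\ga+\phi_\ga$, $\theta_\ga-\phi_\ga$ lies in $\frac\pi{60}\Z$. This condition defines a finite union of line segments in $Q$. Apply Theorem \ref{count} to its indicator function.
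\qed

\subsection{Asymptotics of class numbers}

\noindent{\bf Proof of Theorem \ref{main}: }
Put
$$
\Theta(x)=\sum_{\CO\in O^c(S)}\la_S(\CO)h(\CO)\,R(\CO)\left\lfloor\frac x{R(\CO)}\right\rfloor .
$$
Lemmas \ref{fibre} and \ref{generic}, together with Theorem \ref{count} for $\Phi=1$, give
$$
\Theta(x)=\frac12\sum_{t_\ga\le x}\kappa_\ga v_\ga=\frac12\sum_{t_\ga\le x}v_\ga+o(e^{4x})\ \sim\ \frac{e^{4x}}8 .
$$
For $0<R\le x$ we have $\max(R,x/2)\le R\lfloor x/R\rfloor\le x$. Hence $\Theta(x)\le x\pi_S(x)\le2\Theta(x)$, and for $0<\delta<1$ also $\delta x\bigl(\pi_S(x)-\pi_S(\delta x)\bigr)\le\Theta(x)$. It follows that
$$
\Theta(x)\ \le\ x\pi_S(x)\ \le\ \delta^{-1}\bigl(\Theta(x)+2\Theta(\delta x)\bigr).
$$
Since $\Theta(\delta x)=o(e^{4x})$ and $\delta$ may be taken arbitrarily close to one, we obtain $x\pi_S(x)\sim e^{4x}/8$.
\qed

\noindent{\bf Proof of Theorem \ref{angles}: }
We compare the two sums
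$$
\sum_{t_\ga\le x}\kappa_\ga v_\ga\Phi(\theta_\ga,\phi_\ga)\qquad\text{and}\qquad
2x\sum_{\substack{\CO\in O^c(S)\\ R(\CO)\le x}}\Phi(\CO)\la_S(\CO)h(\CO).
$$
By Lemma \ref{fibre} and Theorem \ref{main}, the orders with $R(\CO)\le x-\sqrt x$ contribute $O\bigl(x\pi_S(x-\sqrt x)\bigr)=o(e^{4x})$ to each. For any remaining order, and $x>4$, the set $U$ in the proof of Lemma \ref{fibre} is the set of fundamental units. That proof shows that the order contributes $2R(\CO)\Phi(\CO)\la_S(\CO)h(\CO)$ to the first sum. As $R(\CO)=x+O(\sqrt x)$, the two sums differ by $o(e^{4x})$. The first equals $\bigl(\frac14\int\Phi\,d\omega+o(1)\bigr)e^{4x}$ by Lemma \ref{generic} and Theorem \ref{count}.
\qed

\subsection{The choice of class number}

It remains to justify the correction made in the introduction; the proofs above do not depend on this subsection. Let $h^*(\CO)$ be the number of all $\CO$-stable lattices in $F$ modulo $F^\times$. It is the sum of the class numbers of the orders containing $\CO$.

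\begin{proposition}\label{allmodules}
We have
$$
\liminf_{x\to\infty}\ \frac{8x}{e^{4x}}\sum_{\substack{\CO\in O^c(S)\\ R(\CO)\le x}}\la_S(\CO)h^*(\CO)\ >\ 1 .
$$
\end{proposition}

\prf
Choose a prime $q\notin S$ with $q\equiv1\bmod 8$. The group $\Ga'=\Ga\cap(\Z+q\La)$ is normal in $\Ga$, of finite index $n$, say. It contains an element of determinant $-1$: in the proof of Proposition \ref{classical}(c), take for $k_q$ a fourth root of $-1$ in $\Z_q$ and approximate modulo $q$. So Theorem \ref{count} applies to $\Ga'$.

A class $[\ga]\in\CE$ contained in $\Ga'$ splits into $[\Ga:\Ga'\Ga_\ga]$ classes of $\Ga'$, each of weight $[\Ga_\ga:\Ga'_\ga]v_\ga$. Their weights add up to $nv_\ga$. Hence the classes of $\Ga$ contained in $\Ga'$ with $t_\ga\le x$ have total weight asymptotic to $e^{4x}/4n$. By Lemmas \ref{fibre} and \ref{generic} and Theorem \ref{main}, we lose only $o(e^{4x})$ on discarding those with $\kappa_\ga\ne1$ or $R(\CO_\ga)\le x/2$. For each remaining class, $\ga$ is a fundamental unit of $\CO_\ga$ and lies in $\Z+q\CO_\ga$.

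Let $P(x)$ be the set of $\CO\in O^c(S)$ with $R(\CO)\le x$ which have a fundamental unit in $\CO'=\Z+q\CO$. By Lemma \ref{fibre} we have shown that
$$
\sum_{\CO\in P(x)}\la_S(\CO)h(\CO)\ \ge\ \left(\frac1n+o(1)\right)\frac{e^{4x}}{8x}.
$$
For $\CO\in P(x)$ the order $\CO'$ lies in $O^c(S)$, has the same regulator as $\CO$, and is properly contained in $\CO$. So $h^*(\CO')-h(\CO')\ge h(\CO)$. The map $\CO\mapsto\CO'$ is injective on isomorphism classes, because $\CO$ is the set of algebraic integers in $\Q+q^{-1}\CO'=\Q+\CO$. Together with Theorem \ref{main}, this shows that the lower limit is at least $1+1/n$.
\qed

\end{document}
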